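\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CS{{\mathcal S}}
\def\GG{{\mathcal G}}
\def\OO{{\mathcal O}}
\def\q{{\mathfrak q}}
\def\s{\sigma}
\def\bs{\backslash}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Locally Opposite Algebras and Isospectrality]
{Locally Opposite Division Algebras and Isospectral Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lubotzky, Samuels and Vishne \cite{LSV} proved that for $d \geq 3$
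the symmetric space of $\PGL_d(\R)$ or $\PGL_d(\C)$ has arbitrarily
large families of compact quotients which are isospectral and
pairwise non-commensurable. Their proof rests on the global
Jacquet--Langlands correspondence. We give a short proof which uses
no representation theory. For division algebras which are isomorphic
or opposite at each place, the equality of heat traces comes down to
a change of variables and a count of lattice points in an ellipsoid.
\end{abstract}

\maketitle

\section{Introduction}

For a compact Riemannian manifold $X$, write $\spec(X)$ for the
eigenvalues of the Laplacian, listed with multiplicity. Two manifolds
are \emph{isospectral} if these lists agree, and \emph{commensurable}
if they have isometric finite covers. The classical constructions of
Vign\'eras \cite{Vig} and Sunada \cite{Sunada} yield commensurable
pairs, and Reid \cite{Reid} proved that for arithmetic hyperbolic
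manifolds of dimension $2$ or $3$ there are no others. In higher rank
there is the following theorem of Lubotzky, Samuels and Vishne.

\begin{Thm}[{\cite[Theorem~1]{LSV}}]\label{main}
Let $d \geq 3$, let $F$ be $\R$ or $\C$, and let $\CS = G/K$ be the
symmetric space of $G = \PGL_d(F)$. For every $m$, the group $G$
contains torsion free cocompact arithmetic lattices
$\Gamma_1,\dots,\Gamma_m$ whose quotients $\Gamma_i\bs\CS$ are
isospectral and pairwise non-commensurable.
\end{Thm}

The lattices in \cite{LSV} come from division algebras, and their
spectra are compared by passing through $\GL_d$. This takes the local
and global Jacquet--Langlands correspondences, a description of the
image, and strong multiplicity one, all quoted from \cite{HT} (see
\cite{Bad} for an account of what lies behind such results). Our
purpose is to prove Theorem~\ref{main} from the classical arithmetic
of division algebras.

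\medskip

Here is the plan. Put $k = \Q$ if $F = \R$ and $k = \Q(\sqrt{-1})$ if
$F = \C$, and let $\A = F \times \A_f$ be the ad\`ele ring of $k$.
Let $B$ be a finite dimensional division algebra over $k$, not
necessarily central. We write $B_\nu$, $B_\infty$, $B_f$ and $B_\A$
for its tensor products with $k_\nu$, $F$, $\A_f$ and $\A$, and set
$$\GG_B = B_\A^\times/\R_{>0},$$
where $\R_{>0}$ is embedded as scalars at the infinite place. By
Fujisaki's lemma \cite[Chapter~IV, \S3]{BNT}, $B^\times$ is a
discrete cocompact subgroup of $\GG_B$. In particular $\GG_B$ is
unimodular.

Fix a finite non-empty set $T$ of finite places. Call a central
division algebra $D$ of degree $d$ over $k$ \emph{admissible} if its
local invariant is $\pm 1/d$ at each place of $T$, and zero at all
other places. Changing the sign of an invariant replaces the local
algebra by its opposite. Accordingly, define a \emph{twist}
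$\s \colon B_\A \to B'_\A$ to be an $\A$-linear bijection whose
components $\s_\nu \colon B_\nu \to B'_\nu$ are algebra
anti-isomorphisms for $\nu$ in some set $\Sigma \subseteq T$, and
algebra isomorphisms for $\nu \notin \Sigma$. A twist induces a
homeomorphism $\GG_B \to \GG_{B'}$, again denoted $\s$.

Given a Haar measure on $\GG_D$ and a Borel function
$f \colon \GG_D \to [0,\infty]$, let
$$J_D(f) = \int_{D^\times\bs\GG_D}\
\sum_{\gamma \in D^\times} f(x^{-1}\gamma x)\,dx .$$

\begin{Thm}\label{basic}
Let $D$ and $D'$ be admissible, and let $\s \colon D_\A \to D'_\A$ be
a twist. Then $\s$ carries a Haar measure of $\GG_D$ to a Haar
measure of $\GG_{D'}$, and with respect to these measures
$$J_D(f \circ \s) = J_{D'}(f)$$
for every Borel function $f \geq 0$ on $\GG_{D'}$.
\end{Thm}

In Section~\ref{sec:iso} we attach a manifold to each admissible
algebra, and obtain isospectrality by substituting the heat kernel in
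Theorem~\ref{basic}. The level is chosen so that the ad\`elic
quotient gives a single manifold, and no class group has to be
computed. Section~\ref{sec:nonc} recovers the algebra from the
commensurability class. Theorem~\ref{basic} is proved in
Section~\ref{sec:proof}.

Apart from Fujisaki's lemma, the substantial results we quote are the
Albert--Brauer--Hasse--Noether theorem, the norm and strong
approximation theorems for division algebras, the description of the
isometries of $\CS$, and Borel's density theorem. The proof in
\cite{LSV} relies on these as well.

We close with the origins of the argument. It is pointed out in
\cite{LSV} that one can compare the trace formulas of two division
algebras directly, that this is written out for prime $d$ in
\cite{GJ} and \cite{Bump}, and that the general case seems to be
known to experts. Our proof follows that strategy. The work in it is
to match the orbital integrals and the covolumes of the centralizers,
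which for composite $d$ include non-commutative division algebras
over extensions of $k$. The customary tools are Tamagawa measures and
the computation of Tamagawa numbers by zeta functions
\cite[Chapter~III]{AAG}. What we add is the observation that a twist
matches both quantities, for all conjugacy classes at once, without
evaluating either. The count used for the covolumes
(Lemma~\ref{volume}) is an ad\`elic form of the one in Dirichlet's
class number formula, and takes the place of the residue calculation
of Hey and Tate.

The invariants $\pm 1/d$ already occur in \cite{LSV}, where they
serve only to supply many algebras. Prasad and Rapinchuk \cite{PrR}
used such algebras, and the fact that they share their maximal
subfields, to construct length-commensurable spaces. For equalities
of covolumes in locally isomorphic groups, obtained with heavier
tools, see \cite{Stover} and \cite{KKK}. Section~\ref{sec:nonc} is a
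shortened form of the density argument of \cite[Section~3]{LSV}. We
do not treat the analogue for buildings in positive characteristic,
which is also proved in \cite{LSV}.

\section{Isospectrality}\label{sec:iso}

Let $R$ be the ring of integers of $k$. Let $\q$ be the prime $(3)$
if $k = \Q$, and the prime $(2+\sqrt{-1})$ otherwise, and assume
$\q \notin T$. The ring $R$ is a principal ideal domain, and
$R^\times \to (R/\q)^\times$ is a bijection. Hence there is a direct
product decomposition
\begin{equation}\label{ideles}
\A_f^\times = k^\times \times V, \qquad
V = (1+\q R_\q) \times \prod_{\nu \neq \q,\infty} R_\nu^\times .
\end{equation}

Let $D$ be admissible, and choose a maximal order $\OO \subset D$.
Identify $D_\nu$ with $\M_d(k_\nu)$ for every $\nu \notin T$, in such
a way that $\OO_\nu = \M_d(R_\nu)$ when $\nu$ is finite. For
$\nu \in T$, $D_\nu$ is a division algebra and $\OO_\nu$ is its only
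maximal order. Put
$$U = (1+\q\OO_\q) \times \prod_{\nu \neq \q,\infty}\OO_\nu^\times,
\qquad H = (\GL_d(F)/\R_{>0}) \times U .$$
Then $H$ is an open subgroup of $\GG_D$, and the natural surjection
$\pi \colon H \to G$ has compact kernel. Let
$\Gamma_D = D^\times \cap H$.

\begin{Lem}\label{lattice}
We have $\GG_D = D^\times H$. The group $\Gamma_D$ lies in
$\SL_d(F)$, and $\pi$ maps it isomorphically onto a torsion free
cocompact arithmetic lattice of $G$.
\end{Lem}

\begin{proof}
The reduced norm maps $U$ onto $V$. (For $\nu \in T$, use the units
of an unramified maximal subfield of $D_\nu$.) Since $D$ splits at
infinity, $\Nrd(D^\times) = k^\times$ by the Hasse--Schilling norm
theorem \cite[Theorem~33.15]{Reiner}, and the norm one group of $D$
is dense in that of $D_f$ by strong approximation
\cite[Theorem~7.12]{PlR}. Given $x \in D_f^\times$, we can by
\eqref{ideles} find $\delta \in D^\times$ and $u \in U$ with
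$\Nrd(\delta x u) = 1$. The open set $\delta x U$ therefore meets
$D^\times$, so $x \in D^\times U$. This proves the first claim.

The norm of an element of $\Gamma_D$ lies in $k^\times \cap V = 1$.
So $\Gamma_D$ is the principal congruence subgroup of level $\q$ in
the norm one group of $\OO$, and is arithmetic. It embeds in
$1+\q\OO_\q = 1+p\M_d(\Z_p)$, where $p = 3$ or $5$, and this group is
torsion free by Minkowski's lemma. Finally, $\Gamma_D$ is discrete in
$H$, and $\Gamma_D\bs H = D^\times\bs\GG_D$ is compact. As $\Ker\pi$
is compact, $\pi(\Gamma_D)$ is discrete and cocompact in $G$, and
$\Gamma_D \cap \Ker\pi$ is finite, hence trivial.
\end{proof}

We use the same symbol for $\Gamma_D$ and its image in $G$, and put
$X_D = \Gamma_D\bs\CS$.

\begin{Prop}\label{isospectral}
If $D$ and $D'$ are admissible, then $X_D$ and $X_{D'}$ are
isospectral.
\end{Prop}

\begin{proof}
Give $G$ the Haar measure which projects to the Riemannian measure of
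$\CS$. Normalize the Haar measure of $\GG_D$ so that its restriction
to $H$ projects to that of $G$. For a Borel function $\varphi \geq 0$
on $G$, let $f$ be $\varphi \circ \pi$ on $H$ and zero off $H$. If
$x \in H$ and $\gamma \in D^\times$, then $x^{-1}\gamma x \in H$
exactly when $\gamma \in \Gamma_D$. Since
$D^\times\bs\GG_D = \Gamma_D\bs H$, we get
\begin{equation}\label{descent}
J_D(f) = \int_{\Gamma_D\bs G}\ \sum_{\gamma \in \Gamma_D}
\varphi(g^{-1}\gamma g)\,dg .
\end{equation}

Let $\OO'$, $H'$, $\pi'$, $f'$ be the corresponding objects for $D'$.
Take $\s_\nu$ to be the identity of $\M_d(k_\nu)$ for $\nu \notin T$.
For $\nu \in T$ take any isomorphism or anti-isomorphism
$D_\nu \to D'_\nu$ over $k_\nu$; by uniqueness it maps $\OO_\nu$ onto
$\OO'_\nu$. This defines a twist with $\s(H) = H'$ and
$\pi' \circ \s = \pi$. Thus $\s$ matches the normalized measures, and
$f' \circ \s = f$. By Theorem~\ref{basic}, the right hand side of
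\eqref{descent} is the same for $D$ and $D'$.

Now let $p_t$ be the heat kernel of $\CS$, let $o \in \CS$ be the
base point, and take $\varphi(g) = p_t(o,go)$. The heat kernel of
$X_D$ is $\sum_{\gamma \in \Gamma_D} p_t(z,\gamma w)$, so
\eqref{descent} is the heat trace
$\sum_{\lambda \in \spec(X_D)} e^{-t\lambda}$. As a function of
$t > 0$, this determines $\spec(X_D)$.
\end{proof}

\begin{Rem}
For $\varphi \in C_c^\infty(G)$, the integral in \eqref{descent} is
the trace of $\varphi$ on $L^2(\Gamma_D\bs G)$, and these traces
determine the representation. So, as in \cite{LSV}, the spaces
$L^2(\Gamma_D\bs G)$ are isomorphic representations of $G$, and the
manifolds are isospectral on differential forms too.
\end{Rem}

\section{Non-commensurability}\label{sec:nonc}

When $F = \C$ we further assume that $\bar\q \in T$. Since
$\q \notin T$, complex conjugation then does not preserve $T$.

\begin{Prop}\label{noncomm}
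Let $D$ and $D'$ be admissible. If $X_D$ and $X_{D'}$ are
commensurable, then $D$ and $D'$ are isomorphic or anti-isomorphic as
$k$-algebras.
\end{Prop}

\begin{proof}
An isometry between finite covers lifts to an isometry of $\CS$,
which conjugates a finite index subgroup $\Lambda \leq \Gamma_D$ into
$\Gamma_{D'}$. This conjugation is an automorphism of the identity
component $\PSL_d(F)$ of the isometry group \cite[Chapter~V]{Hel}.
The automorphisms of the real Lie algebra $\mathfrak{sl}_d(F)$ are
generated by conjugations by $\GL_d(F)$, minus the transpose, and
complex conjugation \cite[Chapters~IX--X]{Jac}. Hence our
automorphism is induced by $g \mapsto \alpha(g)$ or by
$g \mapsto \alpha(g)^{-1}$, where $\alpha$ is respectively an
automorphism or an anti-automorphism of the $\R$-algebra $\M_d(F)$.

Regard $\Lambda$ and $\Gamma_{D'}$ as subgroups of $\SL_d(F)$, and
let $Z$ be the finite center of that group. In both cases
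$\alpha(\Lambda)$ is a subgroup of $Z\Gamma_{D'}$. After passing to a
subgroup of finite index, we have
$\alpha(\Lambda) \subseteq \Gamma_{D'} \subset D'$.

By Borel's density theorem \cite[Chapter~V]{Rag}, the lattice
$\Lambda$ is Zariski dense in $\SL_d(F)$, so it contains an $F$-basis
of $\M_d(F)$. These $d^2$ elements form a $k$-basis of $D$. On the
center $F$, the map $\alpha$ is the identity or complex conjugation,
so $\alpha(k) = k$. It follows that $\alpha(D) \subseteq D'$, and
equality holds by dimension. If $\alpha$ acted on $k$ by a
non-trivial conjugation, the set of ramified places of $D'$ would be
$\bar T \neq T$. So $\alpha$ is $k$-linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a set $T = \{\theta_1,\eta_1,\dots,\theta_m,\eta_m\}$ of $2m$
finite places, omitting $\q$, and containing $\bar\q$ if $F = \C$.
For $1 \leq i \leq m$, prescribe at $(\theta_j,\eta_j)$ the
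invariants
$$(1/d,\,-1/d) \ \text{ if } j \leq i, \qquad
(-1/d,\,1/d) \ \text{ if } j > i .$$
They add up to zero, so by the Albert--Brauer--Hasse--Noether theorem
\cite[Chapter~18]{Pierce} they are the non-zero invariants of an
admissible algebra $D_i$. By Lemma~\ref{lattice} and
Proposition~\ref{isospectral}, the groups $\Gamma_i = \Gamma_{D_i}$
are torsion free cocompact arithmetic lattices with isospectral
quotients.

Since $d \geq 3$, we have $1/d \neq -1/d$ in $\Q/\Z$. For $i < j$,
the invariants at $\theta_j$ show that $D_i$ and $D_j$ are not
isomorphic, and the invariants at $\theta_1$ show that they are not
anti-isomorphic. By Proposition~\ref{noncomm}, the quotients are not
commensurable.
\end{proof}

\section{Proof of Theorem \ref{basic}}\label{sec:proof}

Let $\s \colon B_\A \to B'_\A$ be a twist. Define $\hat\s$ by first
inverting the coordinates at the places of $\Sigma$, and then
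applying $\s$. This is an isomorphism of topological groups
$\GG_B \to \GG_{B'}$, and a check at each place gives
\begin{equation}\label{conj}
\s(x^{-1}ax) = \hat\s(x)^{-1}\,\s(a)\,\hat\s(x)
\qquad (a,x \in \GG_B).
\end{equation}
For $\nu \in \Sigma$ the group $B_\nu^\times$ is a direct factor of
$\GG_B$, so it is unimodular, and inversion preserves its Haar
measure. Thus a Haar measure of $\GG_B$ has the same image under $\s$
as under $\hat\s$, and this image is a Haar measure.

\begin{Lem}\label{volume}
Let $B$ and $B'$ be finite dimensional division algebras over $k$,
and $\s \colon B_\A \to B'_\A$ a twist. For Haar measures which
correspond under $\s$,
$$\vol(B^\times\bs\GG_B) = \vol(B'^{\times}\bs\GG_{B'}).$$
\end{Lem}

\begin{proof}
In a semisimple algebra of characteristic zero, left and right
multiplication by an element $x$ have the same characteristic
polynomial. So their trace $\tau(x)$ and their determinant are
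preserved by $\s$. For $x \in B_\A^\times$ let $|x|$ be the id\`ele
norm of this determinant; multiplication by $x$ scales additive Haar
measure by $|x|$. The group $B^1 = \{x : |x| = 1\}$ contains
$B^\times$ and maps isomorphically onto $\GG_B$. We identify the two,
and note that $\s(B^1) = B'^1$.

Let $\mu = \mu_\infty \times \mu_f$ be the additive Haar measure of
$B_\A$ for which $B_\A/B$ has volume $1$, and define $\mu'$ likewise.
We claim that $\s$ carries $\mu$ to $\mu'$. Choose $k$-bases of $B$
and $B'$. They identify $\mu$ and $\mu'$ with the same measure on
$\A^n$, and $\s$ with a matrix $P \in \GL_n(\A)$. The form $\tau(xy)$
is symmetric, so $\s$ preserves it. It is non-degenerate on $B$ and
on $B'$, because $\tau(xx^{-1}) = n$. Its Gram matrices
$Q,Q' \in \GL_n(k)$ thus satisfy $P^{t}Q'P = Q$. Hence
$(\det P)^2 \in k^\times$, and the product formula gives
$|\det P|_\A = 1$, as claimed.

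Let $W$ be a ball about $0$ in $B_\infty$, let $L$ be a compact open
additive subgroup of $B_f$, and put $\Omega_t = tW \times L$ for
$t \geq 1$. For $x \in B^1$ let
$$N_t(x) = \#\{\xi \in B^\times : \xi x \in \Omega_t\}.$$
As $B$ is a division algebra, $N_t(x)$ counts all the non-zero points
of $B \cap Lx_f^{-1}$ in the ellipsoid $tWx_\infty^{-1}$. Since $B$
is dense in $B_f$, the group $B \cap Lx_f^{-1}$ is a lattice of
covolume $1/\mu_f(Lx_f^{-1})$ in the real vector space $B_\infty$.
Therefore
$$N_t(x) \sim \mu(\Omega_t x^{-1}) = \mu(\Omega_t)
\qquad (t \to \infty).$$
When $x$ ranges over a compact set, the sets $Wx_\infty^{-1}$ lie in
one ball and the groups $Lx_f^{-1}$ lie in one compact open subgroup.
The same count then bounds $N_t(x)/\mu(\Omega_t)$ independently of
$x$ and $t$. The integral of $N_t$ over the compact space
$B^\times\bs B^1$ unfolds to $\vol(B^1 \cap \Omega_t)$, so by bounded
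convergence
$$\vol(B^\times\bs B^1) = \lim_{t \to \infty}
\frac{\vol(B^1 \cap \Omega_t)}{\mu(\Omega_t)} .$$
Apply this formula also to $B'$, with $\s(W)$ and $\s(L)$. Neither
the numerator nor the denominator changes.
\end{proof}

By the Skolem--Noether theorem, two elements of a finite dimensional
central division algebra are conjugate if and only if they have the
same minimal polynomial. The first part of the next lemma therefore
gives a bijection between the conjugacy classes of $D^\times$ and
those of $D'^{\times}$.

\begin{Lem}\label{classes}
Let $D$, $D'$ and $\s$ be as in Theorem~\ref{basic}. The same minimal
polynomials over $k$ occur in $D^\times$ and in $D'^{\times}$. If
$\gamma \in D^\times$ and $\gamma' \in D'^{\times}$ have the same
minimal polynomial, then $y^{-1}\s(\gamma)y = \gamma'$ for some
$y \in (D'_\A)^\times$.
\end{Lem}

\begin{proof}
Recall that an extension of $k$ of degree $d$ embeds in a central
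division algebra of degree $d$ if and only if it splits it
\cite[Chapter~13]{Pierce}. An element of $D$ lies in a maximal
subfield $E$. Every completion of $E$ splits $D$ and its opposite,
and hence splits $D'$. By the Albert--Brauer--Hasse--Noether theorem
$E$ splits $D'$, so it embeds in $D'$. The first claim follows by
symmetry.

Let $h$ be the common minimal polynomial of $\gamma$ and $\gamma'$.
We find $y$ one place at a time. If $\nu \in T$, then
$k(\gamma) \otimes k_\nu$ embeds in the division algebra $D_\nu$, so
$h$ is irreducible over $k_\nu$. Its roots $\s_\nu(\gamma)$ and
$\gamma'$ are then conjugate in $D'_\nu$ by Skolem--Noether. If
$\nu \notin T$, they are semisimple matrices with the same
characteristic polynomial $h^{d/\deg h}$, so again they are
conjugate.

For almost all $\nu$, both matrices lie in $\M_d(R_\nu)$ and the
discriminant of $h$ is a unit, so that $R_\nu[X]/(h)$ is a product of
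discrete valuation rings. Each matrix makes $R_\nu^d$ a module over
this ring, free over each factor. The ranks agree because the
matrices are conjugate over $k_\nu$. The two modules are therefore
isomorphic, and we can take $y_\nu \in \GL_d(R_\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basic}]
The assertion on measures was proved at the start of this section.
All integrands below are non-negative, so sums and integrals may be
rearranged freely. Let $\gamma \in D^\times$, and let $B$ be its
centralizer in $D$. This is a division algebra, and $B_\A$ is the
centralizer of $\gamma$ in $D_\A$. The part of $J_D(f \circ \s)$
coming from the conjugacy class of $\gamma$ unfolds to an integral
over $B^\times\bs\GG_D$, which equals
\begin{equation}\label{term}
\vol(B^\times\bs\GG_B) \int_{\GG_B\bs\GG_D}
f\bigl(\s(x^{-1}\gamma x)\bigr)\,dx .
\end{equation}
Here $\GG_B$ has any Haar measure, and $dx$ is the quotient measure.

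Take $\gamma'$ and $y$ as in Lemma~\ref{classes}, and let $B'$ be the
centralizer of $\gamma'$ in $D'$. The twist $\rho(a) = y^{-1}\s(a)y$
sends $\gamma$ to $\gamma'$, so it restricts to a twist
$B_\A \to B'_\A$. Use it to transport the measure of $\GG_B$ to
$\GG_{B'}$. By Lemma~\ref{volume}, the first factor of \eqref{term}
equals $\vol(B'^{\times}\bs\GG_{B'})$.

Since $\GG_{D'}$ is unimodular, $\rho$ and $\s$ have the same effect
on the Haar measure of $\GG_D$. So the isomorphism $\hat\rho$ maps
$\GG_D$ onto $\GG_{D'}$ and $\GG_B$ onto $\GG_{B'}$, and preserves
the measures of both. By \eqref{conj} for $\rho$, the substitution
$z = \hat\rho(x)y^{-1}$ gives
$\s(x^{-1}\gamma x) = z^{-1}\gamma' z$. It turns \eqref{term} into
$$\vol(B'^{\times}\bs\GG_{B'}) \int_{\GG_{B'}\bs\GG_{D'}}
f(z^{-1}\gamma' z)\,dz ,$$
which is the part of $J_{D'}(f)$ coming from the class of $\gamma'$.
Summing over the conjugacy classes proves the theorem.
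\end{proof}

\end{document}
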